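\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\vspace{3mm}\noindent\textbf{#1}\par\nopagebreak\vspace{3mm}}

\begin{document}

\title{Kolmogorov measures for linear operators\\ and positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
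We show that an operator on a separable $F$-space has an invariant measure with full support and the Kolmogorov property, hence strongly mixing of all orders, if and only if some invariant measure has positive entropy modulo any given proper closed invariant subspace. The Frequent Hypercyclicity Criterion is a special case. On Fr\'echet spaces we characterize in the same way the existence of Bernoulli measures and of exact measures with a first moment. Without the moment, ``Kolmogorov'' cannot be replaced by ``Bernoulli'', even on Hilbert space.
\end{abstract}

\section{Introduction}

An operator $T$ on a separable $F$-space $X$ is \emph{hypercyclic} if it has a dense orbit, and \emph{frequently hypercyclic} if some orbit visits each non-empty open set along a set of times of positive lower density. Both properties follow from the existence of an ergodic measure with \emph{full support}, that is, one which charges every non-empty open set. General references for linear dynamics are \cite{BMbook,GEP}.

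By an \emph{invariant measure} we mean a Borel probability measure $\mu$ on $X$ preserved by $T$. It is \emph{strongly mixing} if $\mu(A\cap T^{-n}B)\to\mu(A)\mu(B)$ for all $A,B$ in the Borel $\sigma$-algebra $\mathfrak B$. We will deal with three stronger properties. We call $\mu$ a \emph{Kolmogorov measure}, or \emph{$K$-measure}, if every finite partition which is not $\mu$-trivial has positive entropy under $T$. Such measures are strongly mixing of all orders. We call $\mu$ a \emph{Bernoulli measure} if $(X,\mu,T)$ is a factor of a Bernoulli shift; by Ornstein's theory \cite{Or}, this means that its natural extension is isomorphic to a Bernoulli shift. Finally, $\mu$ is \emph{exact} if $\bigcap_nT^{-n}\mathfrak B$ is $\mu$-trivial. Bernoulli measures and exact measures are $K$-measures. The Dirac mass $\delta_0$ belongs to all these classes. See \cite{Ro,Wa} for the ergodic theory used below.

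Bayart and Grivaux \cite{BG06} introduced frequent hypercyclicity together with a criterion for it, which Bonilla and Grosse-Erdmann \cite{BoGE} extended to $F$-spaces. Murillo-Arcila and Peris \cite{MP} proved that this Frequent Hypercyclicity Criterion yields a strongly mixing measure with full support, and they obtained exact measures for chaotic unilateral shifts. Their measures are laws of series with independent terms, as are those of Agneessens \cite{Ag}, so they are in fact Bernoulli measures. Bernoulli measures also exist for the universal operators of Glasner and Weiss \cite{GW} and Grivaux \cite{Gr}. A second line of work obtains Gaussian mixing measures from unimodular eigenvectors \cite{BG06,BG07,BM}. Mixing with respect to a given infinitely divisible measure is studied by Mau and Privault \cite{MaP}.

We replace the hypothesis of \cite{MP} by a condition which is necessary and sufficient for the existence of a $K$-measure with full support (Theorem~\ref{main}). It only asks for invariant measures with positive entropy modulo each proper closed invariant subspace. No mixing, no moments and no geometric property of $X$ are assumed. The result has the same form as the description of the Pinsker factor of a compact group automorphism, which goes back to Rokhlin and Yuzvinskii (see \cite{CL}). There Haar measure is available, whereas here the measure has to be constructed.

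It is then natural to ask whether a Bernoulli measure can always be obtained. This is so on Fr\'echet spaces if the given measures have a first moment, and the same argument characterizes exactness (Theorem~\ref{bernoulli}). It is false in general, already on Hilbert space (Theorem~\ref{example}). In particular, Theorem~\ref{main} applies to operators for which no stationary construction from an independent sequence can succeed.

Throughout, $T$ is an operator on a separable $F$-space $X$ over $\K=\mathbb R$ or $\mathbb C$, and $\rho\leq1$ is an $F$-norm defining the topology of $X$. Auxiliary probability spaces are standard, intervals are intervals of integers, and $\sigma$ is the shift $(\sigma a)_n=a_{n+1}$.

\section{Kolmogorov measures and positive entropy}

Let $Y$ be a closed $T$-invariant subspace and let $Q_Y:X\to X/Y$ be the quotient map. The \emph{entropy modulo $Y$} of an invariant measure $\mu$ is the entropy of the operator induced on $X/Y$ with respect to $\mu\circ Q_Y^{-1}$. We will use the following known results.
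\begin{itemize}
\item \emph{The weak Pinsker theorem} (Austin \cite{Au}). For every $\eps>0$, an ergodic automorphism is isomorphic to the product of an automorphism of entropy less than $\eps$ and a Bernoulli shift.
\item \emph{The Rokhlin--Sinai theorem} (see \cite{Ro}). Every automorphism $S$ admits $\sigma$-algebras $\F_n=S^{-n}\F_0$ which increase to the whole $\sigma$-algebra as $n\to-\infty$ and decrease to the Pinsker $\sigma$-algebra, the largest factor of zero entropy, as $n\to+\infty$. Conversely, if a sequence $\F_n=S^{-n}\F_0$ increases to the whole $\sigma$-algebra and decreases to the trivial one, then the Pinsker $\sigma$-algebra is trivial.
\item \emph{The Blackwell--Freedman theorem} \cite{BF}. An irreducible aperiodic recurrent Markov chain on a countable set has a trivial tail $\sigma$-algebra, for any initial distribution.
\end{itemize}

A \emph{model} for $T$ consists of an automorphism $R$ of a probability space $Z$, a probability space $A$, and a measurable map $\Phi:Z\times A^\Z\to X$ such that
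$$
T\Phi(z,a)=\Phi(Rz,\sigma a)
$$
almost everywhere for the product measure. Let $z,a,a'$ be independent random points of $Z$, $A^\Z$ and $A^\Z$. For $\kappa\subset\Z$, let $a^\kappa$ be the sequence equal to $a'$ on $\kappa$ and to $a$ elsewhere, and put
$$
\Psi_\kappa=\Psi_\kappa(z,a,a')=\Phi(z,a^\kappa)-\Phi(z,a).
$$
We denote by $\Delta(\Phi)$ the support of the law of $\Psi_\Z$. This law is invariant, so $T\Delta(\Phi)\subset\Delta(\Phi)$. Scalar multiples and independent sums of models are models. Hence the union of all the sets $\Delta(\Phi)$ is an invariant linear subspace. We denote its closure by $X_+$. By Fubini's theorem, for every model,
\begin{equation}\label{onlyz}
Q_{X_+}\Phi(z,a)\ \mbox{ is almost surely a function of $z$ alone.}
\end{equation}

\begin{lemma}\label{resample}
Given a model, let $\eps_j=\sup\{\E\rho(\Psi_\kappa)\ ;\ \kappa\cap(-j,j)=\emptyset\}$, $j\geq0$.
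\begin{itemize}
\item[(a)] $\eps_j\to0$. The same holds with $\rho$ replaced by any continuous seminorm $p$ such that $p(\Phi)$ is integrable.
\item[(b)] If $x\in\Delta(\Phi)$ and $r>0$, there is $j$ such that $\PP(\rho(\Psi_\kappa-x)<r)>0$ whenever $\kappa\supset(-j,j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $\eps>0$, there are $j$ and a simple function $\Phi'$ of $z$ and $(a_n)_{|n|<j}$ with $\E\rho(\Phi-\Phi')<\eps$. If $\kappa$ misses $(-j,j)$, then $\Phi'(z,a^\kappa)=\Phi'(z,a)$. Since $(z,a^\kappa)$ and $(z,a)$ have the same law, $\eps_j\leq2\eps$. The proof for $p$ is identical.

For (b), exchanging $a$ and $a'$ shows that $\Psi_\kappa-\Psi_\Z$ has the law of $\Psi_{\Z\setminus\kappa}$. Thus $\PP(\rho(\Psi_\kappa-\Psi_\Z)\geq r/2)\leq2\eps_j/r$ if $\kappa\supset(-j,j)$. For large $j$ this is less than the positive number $\PP(\rho(\Psi_\Z-x)<r/2)$.
\end{proof}

The lemma says that the orbit of $\Psi_\kappa$ is small, in probability, at times far from $\kappa$. It gives no rate, so we cannot add up one such orbit for each time, as is done under the Frequent Hypercyclicity Criterion. Instead, we let $\kappa$ be the set of return times of a null recurrent Markov chain adapted to $(\eps_j)_j$, and we add up the orbits attached to the points of a Poisson process. Null recurrence gives the Kolmogorov property, whatever the automorphism $R$ may be.

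\begin{theorem}\label{main}
Let $T$ be an operator on a separable $F$-space $X$. Then $X_+$ is the support of a $K$-measure, and every invariant measure has zero entropy modulo $X_+$. Consequently, the following are equivalent:
\begin{itemize}
\item[(i)] for each closed invariant subspace $Y\neq X$, some invariant measure has positive entropy modulo $Y$;
\item[(ii)] $T$ admits a $K$-measure with full support.
\end{itemize}
In particular, under (i) there is an invariant measure with full support which is strongly mixing of all orders.
\end{theorem}

\begin{proof}
The first assertion shows that (i) forces $X_+=X$, and then gives (ii). If (ii) holds, the image of the measure on a non-zero quotient is not a Dirac mass, so it has positive entropy. It remains to prove the first assertion.

\step{1.-Entropy modulo $X_+$.}

Suppose that $\mu$ has entropy $h\in(0,\infty]$ modulo $X_+$. The entropy of a finite partition is the average of its entropies over the ergodic components, so we may assume that $\mu$ is ergodic. By the weak Pinsker theorem, the natural extension of $(X,\mu,T)$ has the form $(Z\times A^\Z,R\times\sigma)$, where $R$ has entropy less than $h$. Its factor map onto $X$ is a model. By \eqref{onlyz}, the system induced on $X/X_+$ is a factor of $R$, a contradiction.

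\step{2.-The infinite measure space $(L,\nu)$.}

Fix a model $\Phi$, with $(\eps_j)_j$ as in Lemma~\ref{resample}. Choose integers $1=l_0<l_1<\cdots$ with $l_i\geq2^i$ and $\sum_{j<l_i}\eps_j\leq2^{-i}l_i$. Let $\tau$ be a random integer with $\PP(\tau=l_i)=c/l_i$, where $c$ is the normalizing constant. Then
\begin{equation}\label{tau}
\PP(\tau=1)>0,\qquad \E\tau=\infty,\qquad
\sum_{j\geq0}\eps_j\PP(\tau>j)=\E\sum_{j<\tau}\eps_j<\infty.
\end{equation}
Consider the Markov chain on $\{0,1,2,\dots\}$ which moves from $j\geq1$ to $j-1$, and from $0$ to a state distributed as $\tau-1$. It is irreducible, aperiodic and recurrent, and the weights $\PP(\tau>j)$ form an invariant measure of infinite mass. Let $m$ be the corresponding shift-invariant measure on the space $\Gamma$ of paths $\gamma=(\gamma_n)_{n\in\Z}$, and let $\kappa(\gamma)=\{n\ ;\ \gamma_n=0\}$.

If $\kappa(\gamma)$ is at distance $j$ from $0$, then either $\gamma_0=j$, or $\gamma_{-j}=0$ and the next visit to $0$ takes more than $j$ steps. Therefore
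\begin{equation}\label{dist}
m\big(\operatorname{dist}(0,\kappa)=j\big)\leq2\PP(\tau>j).
\end{equation}

Let $L_\Phi=\Gamma\times W$, where $W=Z\times A^\Z\times A^\Z$. We endow it with the product measure $\nu_\Phi$ and the automorphism $S=\sigma\times R\times\sigma\times\sigma$, and we define $\Psi(\gamma,w)=\Psi_{\kappa(\gamma)}(w)$. For each fixed $\kappa$ the pair $(z,a^\kappa)$ has the law of $(z,a)$. Hence $T\Psi=\Psi\circ S$ and, by \eqref{onlyz}, $\Psi\in X_+$ almost everywhere. By \eqref{tau} and \eqref{dist},
$$
\int\rho(\Psi)\,d\nu_\Phi\leq2\sum_{j\geq0}\eps_j\PP(\tau>j)<\infty.
$$
Also $m(\kappa\supset(-j,j))>0$ for all $j$. By Lemma~\ref{resample}(b), $\nu_\Phi(\Psi\in U)>0$ for every open set $U$ which meets $\Delta(\Phi)$.

Now choose models $\Phi_i$, $i\in\N$, such that $\bigcup_i\Delta(\Phi_i)$ is dense in $X_+$. Let $L$ be the disjoint union of the spaces $L_{\Phi_i}$, with $S$ and $\Psi$ defined on each piece as above. Let $\nu=\sum_ic_i\nu_{\Phi_i}$, with $c_i>0$ so small that $\int\rho(\Psi)\,d\nu<\infty$. Then $\nu(\Psi\in U)>0$ for every open set $U$ which meets $X_+$.

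\step{3.-The measure $\mu$ and its support.}

Let $\mathcal N$ be a Poisson point process on $L$ with intensity $\nu$. Applying $S$ to each point defines an automorphism $S_*$ of the probability space of configurations. Since $\E\sum_{u\in\mathcal N}\rho(\Psi(u))=\int\rho(\Psi)\,d\nu<\infty$, the series
$$
\zeta=\sum_{u\in\mathcal N}\Psi(u)
$$
almost surely converges unconditionally in $X_+$, and $T\zeta=\zeta\circ S_*$. Its law $\mu$ is thus invariant, and $(X,\mu,T)$ is a factor of $S_*$.

Given $x\in X_+$ and $r>0$, take $C\subset L$ with $0<\nu(C)<\infty$ on which $\rho(\Psi-x)<r$. Take $C'\supset C$ of finite measure with $\int_{L\setminus C'}\rho(\Psi)\,d\nu<r/2$. The following events are independent and have positive probability: $\mathcal N$ has exactly one point in $C$; it has none in $C'\setminus C$; the sum of $\rho(\Psi(u))$ over its points outside $C'$ is less than $r$. Together they give $\rho(\zeta-x)<2r$. So the support of $\mu$ is $X_+$.

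\step{4.-The Kolmogorov property.}

We follow the usual argument for Poisson suspensions (see Roy \cite{Roy}). Let $\G_n$ be the $\sigma$-algebra on $L$ generated by the index $i$, the whole coordinate $w$, and $(\gamma_j)_{j\geq n}$. It is $\sigma$-finite, and $S^{-1}\G_n=\G_{n+1}\subset\G_n$. Let $E_n$ be the conditional expectation onto $\G_n$. For $f\in L^2(\nu)$,
\begin{equation}\label{limits}
\lim_{n\to-\infty}E_nf=f\quad\mbox{and}\quad\lim_{n\to+\infty}E_nf=0\quad\mbox{in }L^2(\nu).
\end{equation}
The first limit is clear. For the second, on each piece $L^2(\Gamma)\otimes L^2(W)$ the operator $E_n$ acts on the first factor only. There it converges strongly to the projection onto the tail-measurable functions. These are constant by the Blackwell--Freedman theorem, and so they vanish, because $m(\Gamma)=\infty$.

Let $\G_n^*$ be generated by the numbers of points of $\mathcal N$ in the sets of $\G_n$, so that $S_*^{-1}\G_n^*=\G_{n+1}^*\subset\G_n^*$. For integrable $f$ with $0\leq f\leq1$, put $F_f=\prod_{u\in\mathcal N}(1-f(u))$. These variables span a dense subspace of $L^2$, and those with $\G_n$-measurable $f$ span a dense subspace of $L^2(\G_n^*)$. The exponential formula for Poisson processes gives
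$$
\E(F_fF_g)=\exp\Big(-\int f\,d\nu-\int g\,d\nu+\int fg\,d\nu\Big).
$$
Taking $g$ to be $\G_n$-measurable, we deduce that $\E(F_f\mid\G_n^*)=F_{E_nf}$. Hence
$$
\|\E(F_f\mid\G_n^*)\|_2^2=(\E F_f)^2\exp\big(\|E_nf\|_2^2\big).
$$
By \eqref{limits}, this tends to $\|F_f\|_2^2$ as $n\to-\infty$ and to $(\E F_f)^2$ as $n\to+\infty$. Thus $\G_n^*$ increases to the whole $\sigma$-algebra and decreases to the trivial one. By the Rokhlin--Sinai theorem $S_*$ has trivial Pinsker $\sigma$-algebra, and so $\mu$ is a $K$-measure.
\end{proof}

Condition (i) can be checked without mentioning measures. The next criterion uses independence sets, a standard tool in topological entropy theory (see \cite{KL}).

\begin{corollary}\label{independence}
Let $X_0$ span a dense subspace of $X$. Suppose that for each $x\in X_0$ and each $0$-neighbourhood $V$ there are a compact invariant set $C$, a vector $y$, and a set $I\subset\N$ of positive upper density with the following property: for all finite sets $J\subset F\subset I$, some $z\in C$ satisfies
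$$
T^nz\in y+\one_J(n)x+V,\qquad n\in F.
$$
Then condition (i) of Theorem~\ref{main} holds with compactly supported measures, and $T$ admits a $K$-measure with full support.
\end{corollary}

\begin{proof}
Given $Y\neq X$, pick $x\in X_0\setminus Y$, and $V$ so small that $Q_Y(V)$ and $Q_Y(x+V)$ are at distance $\delta>0$ in the quotient metric. For each $N$, the compact invariant set $Q_Y(C)$ contains $2^{|I\cap[0,N)|}$ points whose orbits are $\delta$-separated before time $N$. It therefore has positive topological entropy. By the variational principle it carries an invariant measure of positive entropy, and by compactness this measure lifts to an invariant measure on $C$.
\end{proof}

\begin{remark}
The corollary contains the main theorem of \cite{MP}. The Frequent Hypercyclicity Criterion provides, for each $x$ in a dense set, a sequence $(x_n)_{n\in\Z}$ with $x_0=x$ and $Tx_n=x_{n+1}$ such that $\sum_nx_n$ converges unconditionally. The set $C$ of the sums of all its subseries is compact and invariant. Choose $N$ so that all finite subsums over indices $|n|\geq N$ belong to $V$. Then we can take $I=N\N$, $y=0$ and $z=\sum_{j\in J}x_{-j}$.
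\end{remark}

With no spanning assumption, Theorem~\ref{main} still gives the following.

\begin{corollary}
If $T$ has an invariant measure of positive entropy, then its restriction to some non-zero closed invariant subspace admits a $K$-measure with full support. In particular, this restriction is frequently hypercyclic and topologically mixing.
\end{corollary}

\section{Bernoulli measures and exact measures}

A measure on a Fr\'echet space is \emph{integrable} if every continuous seminorm is integrable with respect to it. For such measures we can take conditional expectations. The idea is to join the given system with a sequence of independent signs, by means of a Riesz product of martingale differences, and then to condition on the signs.

\begin{theorem}\label{bernoulli}
Let $T$ be an operator on a separable Fr\'echet space $X$.
\begin{itemize}
\item[(a)] $T$ admits an integrable Bernoulli measure with full support if and only if, for each closed invariant subspace $Y\neq X$, some integrable invariant measure has positive entropy modulo $Y$.
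\item[(b)] $T$ admits an integrable exact measure with full support if and only if, for each closed invariant subspace $Y\neq X$, there is an integrable invariant measure $\mu$ such that $Q_Y$ is not $\mu$-almost everywhere equal to a $\bigcap_nT^{-n}\mathfrak B$-measurable map.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are necessary, since $Q_Y$ is not almost everywhere constant for a measure with full support. We prove sufficiency in both cases at once. Let $\mathcal S$ be the class of integrable models $\Phi:A^\Z\to X$ with trivial $Z$. In case (b) we also require that $\Phi$ depend only on $(a_n)_{n\geq0}$. As before, the closure $Y$ of $\bigcup_{\Phi\in\mathcal S}\Delta(\Phi)$ is an invariant subspace.

\step{1.-The equality $Y=X$.}

Suppose that $Y\neq X$, and take $\mu$ from the hypothesis. Let $(\Omega,S)$ be the natural extension of $(X,\mu,T)$, with factor map $\xi:\Omega\to X$. In case (a), let $(\F_n)_n$ be given by the Rokhlin--Sinai theorem. In case (b), let $\F_n$ be generated by $\xi\circ S^n$. In both cases $\F_{n+1}=S^{-1}\F_n\subset\F_n$, the $\F_n$ generate the whole $\sigma$-algebra, and $Q_Y\xi$ is not measurable for $\F_\infty=\bigcap_n\F_n$.

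Continuous real-linear functionals generate the Borel $\sigma$-algebra of $X/Y$. So there is such a functional $x^*$ on $X$, vanishing on $Y$, for which $f=x^*(\xi)$ is not $\F_\infty$-measurable. By martingale convergence, $g=\E(f\mid\F_k)-\E(f\mid\F_{k+1})$ is non-zero for some $k\in\Z$. Put
$$
d_k=\tfrac12\big(\operatorname{sign}g-\E(\operatorname{sign}g\mid\F_{k+1})\big),\qquad d_n=d_k\circ S^{n-k}.
$$
Then $d_n$ is $\F_n$-measurable, $|d_n|\leq1$, $\E(d_n\mid\F_{n+1})=0$, and $\E(fd_k)=\frac12\E|g|>0$.

Given $\omega\in\Omega$, choose signs $a_n=\pm1$ independently, with means $d_n(\omega)$. The law of $(\omega,a)$ is invariant under $S\times\sigma$. If $I\subset\Z$ is finite with least element $n$, conditioning on $\F_{n+1}$ gives
$$
\E\prod_{j\in I}a_j=\E\prod_{j\in I}d_j=0.
$$
Thus, unconditionally, the $a_n$ are independent symmetric signs. The map $\Phi(a)=\E(\xi\mid a)$ is integrable and satisfies $T\Phi(a)=\E(\xi\circ S\mid a)=\Phi(\sigma a)$. Its Walsh coefficients are $\E(\xi\prod_{j\in I}d_j)$. In case (b) they vanish when $\min I<0$, by the same conditioning, because $\xi$ is $\F_0$-measurable. Hence $\Phi\in\mathcal S$ in both cases.

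Since $\Delta(\Phi)\subset Y$, the function $x^*(\Phi)$ is almost surely constant. This contradicts $\E(a_kx^*(\Phi))=\E(fd_k)>0$.

\step{2.-A measure with full support.}

Choose $\Phi_i\in\mathcal S$ with $\bigcup_i\Delta(\Phi_i)$ dense in $X$, and an increasing sequence of seminorms $p_i$ defining the topology. Let $\kappa_i$ be a random set containing each integer independently with probability $t_i>0$. Let $\zeta_i=\Psi_{\kappa_i}$ be formed from $\Phi_i$, all random choices being independent. We have $\PP(\kappa_i\cap(-j,j)\neq\emptyset)\leq2jt_i$, and $\E p_i(\Psi_\kappa)\leq2\E p_i(\Phi_i)$ for every $\kappa$. By Lemma~\ref{resample}(a) we can therefore take $t_i$ so small that $\E p_i(\zeta_i)\leq2^{-i}$. Then $\zeta=\sum_i\zeta_i$ converges almost surely and is integrable.

By Lemma~\ref{resample}(b), the support of the law of $\zeta_i$ contains $\Delta(\Phi_i)$, and in particular $0$. The summands are independent and the tails of the series tend to $0$ in probability, so the law of $\zeta$ has full support. Finally, $\zeta$ is an equivariant function of one independent identically distributed sequence, obtained by collecting all the random choices made at each time $n$. Its law is thus a Bernoulli measure. In case (b) only the times $n\geq0$ are used, and Kolmogorov's zero-one law gives exactness.
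\end{proof}

On Fr\'echet spaces, then, Corollary~\ref{independence} produces a Bernoulli measure. Here is another application.

\begin{example}
Let $C$ be a compact invariant subset of a Fr\'echet space which contains $0$ and has dense span. If every non-trivial topological factor of $T|_C$ has positive topological entropy, then $T$ admits a Bernoulli measure with full support. Indeed, $Q_Y(C)$ is a non-trivial factor whenever $Y\neq X$, and we lift a measure as in Corollary~\ref{independence}. This applies to the linearization, on the Lipschitz-free space, of any Lipschitz map of a compact metric space which fixes the base point and has no non-trivial factor of zero entropy.
\end{example}

We now show that integrability cannot be omitted from Theorem~\ref{bernoulli}(a). We need a known property of Bernoulli shifts, usually called extremality.

\begin{lemma}\label{coupling}
Let $a=(a_n)_{n\in\Z}$ be independent and identically distributed, and let $F$ be a measurable function of $a$ with finitely many values. For $N$ in an infinite subset of $\N$, let $\Pi_N$ be a measurable function of $a$ with $e^{o(N)}$ values. Then one can couple $a$ with a copy $a'$, depending on $N$ and independent of $\Pi_N(a)$, so that
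$$
\frac1N\sum_{n=0}^{N-1}\PP\big(F(\sigma^na)\neq F(\sigma^na')\big)\longrightarrow0.
$$
\end{lemma}

\begin{proof}
Marton's inequality (\cite{Ma}, \cite[Chapter 8]{BLM}) states that a probability measure on $A^N$ with relative entropy $D$ with respect to a product measure can be coupled with it so that the expected proportion of different coordinates is at most $\sqrt{D/2N}$. Apply it to the law of $(a_n)_{0\leq n<N}$ given $\Pi_N=\pi$, for which $D\leq-\log\PP(\Pi_N=\pi)$. Complete $a'$ with fresh independent coordinates outside $[0,N)$. The conditional law of $a'$ is the product law for every $\pi$. By Jensen's inequality, the expected proportion of $n\in[0,N)$ with $a_n\neq a'_n$ tends to $0$. This gives the assertion when $F$ depends on finitely many coordinates, and the general case follows by approximation in probability.
\end{proof}

The operator below stores random signs in the towers of a staircase transformation, a type of rank-one map studied in \cite{Ad}. Large weights at rare times will force any ergodic measure to use only a few towers at once. The comparison of two orbits through successive scales is in the spirit of the non-Bernoulli $K$-automorphisms of Ornstein \cite{Or} and Kalikow \cite{Ka}.

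\begin{theorem}\label{example}
There is an invertible operator on the separable infinite-dimensional Hilbert space which admits a $K$-measure with full support, and whose only Bernoulli measure is $\delta_0$.
\end{theorem}

\begin{proof}
Let $N_0\geq16$ be a large integer. For $k\geq1$ put
$$
N_k=2^kN_{k-1}+4^k,\qquad D_k=\{iN_{k-1}+i^2\ ;\ 0\leq i<2^k\}.
$$
Then $N_k\geq N_02^{k(k+1)/2}$, $N_{k-1}\geq2\cdot4^k$ and $\log N_k=O(k^2)$. The intervals $d+[0,N_{k-1})$, $d\in D_k$, are disjoint subsets of $[0,N_k)$. A non-zero difference $(i-j)N_{k-1}+i^2-j^2$ determines first $i-j$ and then $i+j$. Hence
\begin{equation}\label{sidon}
\mbox{a non-zero integer is $d-d'$ for at most one pair $(d,d')\in D_k\times D_k$.}
\end{equation}

For $k\geq0$ let $M_k=(k+2)^5$, and choose $B_k\subset[0,N_k)$ such that
$$
\frac{N_k}{2M_k}\leq|B_k|\leq\frac{2N_k}{M_k},\qquad |B_k\cap(B_k+s)|\leq\frac{2N_k}{M_k^2}\quad(s\neq0).
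$$
To find $B_k$, select each point independently with probability $1/M_k$. Changing one selection changes each of these cardinalities by at most $2$. By the bounded differences inequality \cite[Chapter 6]{BLM}, the probability of failure is at most $(2N_k+2)\exp(-N_k/(2M_k^4))$, which is less than $1$ for all $k$ if $N_0$ is large. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cover}
|J+B_k|\geq\frac{(M_k|B_k|)^2}{M_k|B_k|+2N_k}\geq\frac{N_k}{16}\qquad\mbox{if }J\subset\Z,\ |J|=M_k.
\end{equation}

\step{1.-The space $H$ and the operator $T$.}

Consider the families $x=(x_k(s))_{k\geq0,\,s\in\Z}$ with $x_k(s)\in\K^{[0,N_k)}$ such that
$$
\|x\|^2=\sum_{k,s}w_k(s)|x_k(s)|^2<\infty,\qquad w_k(s)=N_k^4\sum_{b\in B_k}2^{-|s+b|},
$$
where $|x_k(s)|$ is the Euclidean norm. Let $H$ be the closed subspace of this Hilbert space defined by the equations
\begin{equation}\label{relations}
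x_{k-1}(s)_j=\sum_{d\in D_k}x_k(s-d)_{j+d},\qquad k\geq1,\ s\in\Z,\ 0\leq j<N_{k-1}.
\end{equation}
Since $w_k(s\pm1)\leq2w_k(s)$, the shift $(Tx)_k(s)=x_k(s+1)$ is an invertible operator on $H$. The choice of the weights gives
\begin{equation}\label{large}
\|T^nx\|\geq N_k^2|x_k(s)|\qquad\mbox{if }n\in s+B_k.
\end{equation}

\step{2.-A $K$-measure.}

Since $\prod_kN_k/(2^kN_{k-1})<\infty$, cutting and stacking gives an automorphism $R$ of a probability space $Z$ and sets $Z_k$ of positive measure such that the sets $R^jZ_k$, $0\leq j<N_k$, are disjoint and $Z_{k-1}=\bigcup_{d\in D_k}R^dZ_k$. For $z\in Z$ and independent symmetric signs $a=(a_n)_n$, define
$$
\Phi(z,a)_k(s)=\one_{Z_k}(R^sz)\,(a_s,\dots,a_{s+N_k-1}).
$$
This family satisfies \eqref{relations}, and
$$
\|\Phi(z,a)\|^2=\sum_kN_k^5\sum_{n\in\Z}2^{-|n|}c_k(n),\qquad c_k(n)=\sum_{b\in B_k}\one_{Z_k}(R^{n-b}z).
$$
Here $c_k(n)\in\{0,1\}$ has mean at most $2/M_k$. By the Borel--Cantelli lemma, almost surely $c_k$ vanishes on $[-k^3,k^3]$ for all large $k$. As $\sum_kN_k^52^{-k^3}<\infty$, we get $\Phi\in H$ almost surely.

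Thus $\Phi$ is a model, and $\Delta(\Phi)\neq\{0\}$. By Theorem~\ref{main}, $H_+\neq\{0\}$ is the support of a $K$-measure. Being the support of an invariant measure, $H_+$ is also invariant under $T^{-1}$. It is infinite-dimensional because $T|_{H_+}$ is hypercyclic. This restriction is the required operator, once we show that every Bernoulli measure $\mu$ on $H$ equals $\delta_0$.

\step{3.-Sparse vectors.}

Fix such a measure $\mu$ and $t>0$. For $x\in H$ let
$$
\Lambda_k(x)=\{s\in\Z\ ;\ |x_k(s)|>t/N_k\}.
$$
By \eqref{relations} and $2^kN_{k-1}\leq N_k$, we have $\Lambda_{k-1}(x)\subset\Lambda_k(x)+D_k$. So the sets $\Lambda_k(x)+[0,N_k)$ increase with $k$, and the sequence
$$
\alpha_k=\mu\{x\ ;\ \Lambda_k(x)\cap(-N_k,0]\neq\emptyset\}
$$
is non-decreasing. It suffices to prove that $\alpha_k\to0$. Then all the $\alpha_k$ vanish, for every $t>0$, and invariance gives $\mu=\delta_0$.

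Call $x$ \emph{$k$-sparse} if $|\Lambda_j(x)\cap[-2N_j,2N_j]|<M_j$ for all $j\geq k$. If this inequality fails for some $j$, then \eqref{cover} and \eqref{large} give $\|T^nx\|>tN_j$ for at least $N_j/16$ integers $n\in[-3N_j,3N_j]$. Apply Birkhoff's theorem to the ergodic measure $\mu$ and to the complement of a ball of measure greater than $199/200$. It shows that, for almost every $x$, this happens for only finitely many $j$. Hence
$$
\beta_k=\mu\{x\ ;\ x\mbox{ is not $k$-sparse}\}\longrightarrow0.
$$

\step{4.-Comparison of two orbits.}

Fix $k$. Given $x,x'\in H$, let $G$ be the set of all $n$ such that $T^nx$ and $T^nx'$ are both $k$-sparse, and put
$$
C_j=\big(\Lambda_j(x)\cap\Lambda_j(x')\big)+[0,N_j).
$$
We claim that, for $j>k$, an interval $J$ of length $N_j$ contains at most $M_j^2N_{j-1}$ points of $(G\cap C_{j-1})\setminus C_j$.

Indeed, such a point $n$ lies in $u+[0,N_{j-1})$, where $u=s+d=s'+d'$ with $s\in\Lambda_j(x)$, $s'\in\Lambda_j(x')$ and $d,d'\in D_j$. Both $n-s$ and $n-s'$ belong to $[0,N_j)$, and $s\neq s'$ because $n\notin C_j$. Fix one point of $J\cap G$. Both $s$ and $s'$ are within $2N_j$ of it, so there are at most $M_j^2$ possible pairs $(s,s')$. By \eqref{sidon}, each pair determines $u$. This proves the claim.

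For $k<j\leq l$, the interval $[0,N_l)$ is covered by at most $2N_l/N_j$ intervals of length $N_j$. Summing over $j$, we obtain
\begin{equation}\label{compare}
\frac1{N_l}\big|\big([0,N_l)\cap G\cap C_k\big)\setminus C_l\big|\leq\eta_k:=2\sum_{j>k}2^{-j}M_j^2.
\end{equation}

\step{5.-The coupling.}

For $l>k$, let $\Pi(x)=\Lambda_l(x)\cap[-N_l,N_l]$ if $x$ is $l$-sparse, and $\Pi(x)=\emptyset$ otherwise. This function has at most $(2N_l+2)^{M_l}=e^{o(N_l)}$ values. Let $F(x)=\Lambda_k(x)\cap(-N_k,0]$. Since $\mu$ is a Bernoulli measure, Lemma~\ref{coupling} gives random vectors $x,x'$ with law $\mu$ such that $x'$ is independent of $\Pi(x)$ and
\begin{equation}\label{close}
\frac1{N_l}\sum_{n=0}^{N_l-1}\PP\big(F(T^nx)\neq F(T^nx')\big)\longrightarrow0\qquad(l\to\infty).
\end{equation}

Every $s\in\Pi(x')$ is a point of $\Lambda_l(x')$ with fewer than $M_l$ points of $\Lambda_l(x')$ within distance $N_l$. An interval of length $N_l$ contains fewer than $M_l$ points with the latter property. By invariance, $\PP(s\in\Pi(x'))\leq M_l/N_l$ for each $s$. Independence now gives $\PP(\Pi(x)\cap\Pi(x')\neq\emptyset)\leq M_l^2/N_l$, and so
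\begin{equation}\label{top}
\PP\big(C_l\cap[0,N_l)\neq\emptyset\big)\leq2\beta_l+M_l^2/N_l\longrightarrow0.
\end{equation}

If $F(T^nx)=F(T^nx')\neq\emptyset$, then $n\in C_k$. Hence the event $F(T^nx)\neq\emptyset$, which has probability $\alpha_k$, implies one of the following:
$$
F(T^nx)\neq F(T^nx'),\qquad n\notin G,\qquad n\in(G\cap C_k)\setminus C_l,\qquad n\in C_l.
$$
Average their probabilities over $n\in[0,N_l)$ and let $l\to\infty$. By \eqref{compare}, \eqref{close} and \eqref{top}, we get $\alpha_k\leq2\beta_k+\eta_k$. This tends to $0$, as required.
\end{proof}

\begin{remark}
No non-zero vector of $H$ has a bounded two-sided orbit. Indeed, if $\|T^nx\|\leq c$ for all $n\in\Z$, then \eqref{relations} and \eqref{large} give $|x_j(s)|\leq c/N_k$ for all $k\geq j$. So the operator of Theorem~\ref{example} satisfies condition (i) of Theorem~\ref{main}, but neither the Frequent Hypercyclicity Criterion nor any criterion based on unimodular eigenvectors.
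\end{remark}

We close with two points that are not settled here. Theorem~\ref{main} characterizes the Kolmogorov property, and we do not claim that its condition is necessary for strong mixing alone. We also do not know whether Theorem~\ref{bernoulli}(b) remains true when integrability is removed from both sides.

\end{document}
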